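\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\rank}{\operatorname{rank}}

\title{Pandora's Problem with Nonobligatory Inspection\\ and Two Selections is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Pandora's problem with nonobligatory inspection, a searcher pays to learn the prizes inside independent boxes, and may also take a box without looking inside. When she takes one box, the problem is NP-complete and some optimal policy has a short description. We prove that when she takes two boxes, the problem is PSPACE-complete. This holds even if every prize has at most three possible values and only one box may be taken unopened. It settles a question of Beyhaghi, Han, and Luqman, and it implies that optimal policies do not have polynomial-size circuits unless PSPACE collapses to the second level of the polynomial hierarchy. We also prove that the approximation schemes known for cardinality constraints do not extend to matroids unless P${}={}$NP: for graphic matroids, and for transversal matroids, the optimal utility is NP-hard to approximate within some constant factor.
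\end{abstract}

\section{Introduction}
\label{sec:intro}

Weitzman's model of costly search~\cite{weitzman} is a rare example of a sequential decision problem that has exponentially many states and a simple solution. A searcher faces $n$ boxes containing independent random prizes. She pays to open them one at a time, and eventually keeps the best prize she has found. It is optimal to give each box an index that depends on that box alone, and to open boxes in order of their indices. The same indices solve the problem when she may keep $k$ prizes, or any independent set in a matroid~\cite{kww,singla}.

The indices fail if the searcher may take a box that she has not opened, as a firm does when it hires a candidate on reputation~\cite{gms,doval}. Beyhaghi and Kleinberg~\cite{bk} observed that this problem, \emph{Pandora's problem with nonobligatory inspection}, could conceivably be PSPACE-complete, and they asked how well it can be approximated. For a single selection, both matters were resolved favorably. Fu, Li, and Liu~\cite{fll} and Beyhaghi and Cai~\cite{bc} showed that some optimal policy follows a fixed order until a prize exceeds a threshold, and follows Weitzman's indices afterward. The problem therefore belongs to NP. It is NP-hard~\cite{fll}, and it has a polynomial-time approximation scheme (PTAS)~\cite{fll,bc}.

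Much less is known when there are several positions to fill. Beyhaghi, Han, and Luqman~\cite{bhl} recently gave a PTAS for selecting $k$ boxes. They showed that key properties of the two-phase structure fail for $k=2$, and that a weaker form survives if at most one box may be taken unopened. They left the exact complexity open for every $k\ge2$, even under that restriction. For general matroids, a $(1-\frac1e)$-approximation is known~\cite{ccd}. Thus both of the original issues return.

\begin{description}
\item[Question 1] \emph{Does the problem remain in NP when more than one box is selected? Do optimal policies still have short descriptions?}
\item[Question 2] \emph{Is there a PTAS under every matroid constraint?}
\end{description}

\subsection{Our results and techniques}
\label{sec:results}

Under standard assumptions, the answer to both questions is no. Our main result, Theorem~\ref{thm:main}, is that the problem is PSPACE-complete for every fixed $k\ge2$. So the possibility raised in~\cite{bk} is realized as soon as a second box may be selected. This is despite the fact that the searcher needs to remember only two prizes, that each box is inspected at most once, and that no order of inspection is imposed on her. As a consequence, it is PSPACE-hard to find an optimal next action. Moreover, unless $\mathrm{PSPACE}=\Sigma_2^p$, no structure theorem can give optimal policies short descriptions that are efficiently executable (Corollary~\ref{cor:policies}).

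Our second result, Theorem~\ref{thm:matroid}, rules out a PTAS for graphic matroids and for transversal matroids. The latter describe a firm with several positions in which each candidate qualifies for some of them. Two eligible positions per candidate suffice for hardness. The resulting picture is as follows, with the new entries in bold.

\begin{center}
\begin{tabular}{lll}
Selection & Obligatory inspection & Nonobligatory inspection\\ \hline
one box & index policy & NP-complete; PTAS\\
$k\ge2$ boxes & index policy & \textbf{PSPACE-complete}; PTAS\\
matroid & index policy & \textbf{no PTAS unless P${}={}$NP}
\end{tabular}
\end{center}

The main reduction starts from a game in which two players decide, in a fixed order, which of the integers $w_1,\dots,w_N$ to include in a sum. One of them wants the sum to equal a target $T$. To embed this game in a search problem we need a memory, an opponent, and a way to enforce the order of moves.

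The memory is the set of unopened boxes. Our instance has a core of two boxes, $B$ and $C$, and many \emph{rare} boxes, which contain a substantial prize with probability proportional to a tiny parameter $p$. Each integer $w_i$ is represented by a rare box. To first order in $p$, the searcher is indifferent between opening that box before $C$ and postponing it. At order $p^2$, every pair of postponed boxes incurs a penalty. After an adjustment of the costs, these penalties add up to $(Z-T)^2$, where $Z$ is the sum of the postponed integers.

The opponent is played by further rare boxes, called \emph{clocks}, which reveal tiny random prizes. The largest of these prizes is sometimes needed to fill the second position. Each revelation therefore shifts the benefit of postponing a box, and we use this shift to reward the searcher for recording a random bit in the set of unopened boxes. The record remains after the tiny prize has been superseded. This step is where the second selection is needed. With one selection, an optimal policy ignores the prizes it has seen for as long as it may still take a closed box~\cite{bc}.

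Finally, we perturb the rare boxes so that each clock has a preferred order relative to every other rare box. Clocks are given much more probability mass than the other rare boxes, so that any departure from this order costs more than the whole game is worth.

The gap in this reduction is exponentially small, which is consistent with the PTAS of~\cite{bhl}. The matroid result has a constant gap and uses a separate, short reduction from vertex cover. We do not determine the best approximation ratio for matroids.

\subsection{Related Work}

The closest earlier hardness result is that of Fu, Li, and Liu~\cite{fll}. They reduce from Partition using boxes with exponentially small success probabilities, one box that may be taken closed, and a Taylor expansion of the utility. We borrow those three ideas. Their construction encodes a single static choice. The new task here is to make an optimal policy carry out polynomially many alternations with chance.

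Guha, Munagala, and Sarkar~\cite{gms} studied nonobligatory inspection in the context of wireless channels and obtained a $\frac45$-approximation for one selection. Doval~\cite{doval} brought the problem into economics. Constant-factor approximations under matroid constraints, also for richer models of inspection, appear in~\cite{cchs,blw,ccd}, and Scully and Doval~\cite{sd} treat cost minimization. We know of no earlier constant-factor hardness result in this literature for nonobligatory inspection under a matroid constraint.

Replacing a universal player by a random one goes back to Papadimitriou's games against nature~\cite{papa}. PSPACE-hardness is known for some questions about adaptive stochastic knapsack~\cite{dgv} and for online stochastic matching~\cite{ppsw}. In those problems the feasibility constraint provides the memory, in the form of a residual capacity or a set of unmatched vertices. In Theorem~\ref{thm:main} the only constraint is that two boxes are taken.

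\section{Preliminaries}
\label{sec:prelim}

This section defines the search problem and the game from which we reduce.

\subsection{Model}

Box $i$ has an inspection cost $c_i\ge0$ and a prize $v_i\ge0$. The prizes are independent. Their distributions have finite support and are given explicitly, and all numbers are rationals written in binary. At each step the searcher either opens a closed box $i$, paying $c_i$ and observing $v_i$, or stops. When she stops she selects at most $k$ boxes, open or closed. In the matroid version she selects an independent set. Her utility is the total selected prize minus the total cost paid. A selected box that is still closed contributes $\E v_i$ in expectation.

We write $\OPT$ for the largest expected utility of a policy. The \emph{decision problem} asks whether $\OPT$ is at least a given rational number. Backward induction shows that some deterministic policy is optimal, and all policies below are deterministic. The proofs of the next two lemmas are standard and appear in Appendix~\ref{sec:omitted}.

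\begin{lemma}\label{lm:membership}
The decision problem belongs to PSPACE.
\end{lemma}

\subsection{Subset-Sum Games}

\begin{definition}[Subset-Sum Game]
A subset-sum game consists of positive integers $w_1,\dots,w_N$ and $T$, together with a labeling of each index as \emph{existential} or \emph{universal}. Bits $x_1,\dots,x_N$ are chosen in order, by the player at existential indices and by an opponent at universal indices. The game is \emph{winnable} if the player has a strategy that guarantees $\sum_i x_iw_i=T$.
\end{definition}

\begin{lemma}[see also \cite{travers}]\label{lm:game}
Deciding whether a subset-sum game is winnable is PSPACE-hard.
\end{lemma}

\section{PSPACE-Completeness for Two Selections}
\label{sec:main}

\begin{theorem}\label{thm:main}
For every fixed $k\ge2$, Pandora's problem with nonobligatory inspection and $k$ selections is PSPACE-complete. This remains true if every distribution has at most three support points and at most one box may be selected unopened.
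\end{theorem}

We take $k=2$ until the end of the proof. We first describe the instance, then expand its optimal utility to second order in a small parameter $p$, and finally identify the second-order term with the game.

\subsection*{The Instance}

Fix a subset-sum game. Let $W=T+\sum_iw_i$, and let $\nu_i$ be $1$ if $i$ is universal and $0$ otherwise. Set
\[
\eta=2^{-N-4},\qquad
\gamma=\frac{\eta}{NW^2},\qquad
\tau=\frac{\gamma}{16},\qquad
A=\frac{8}{\gamma^{N}},\qquad
Q=\frac{20N^2W^2A}{\gamma^N\tau},\qquad
p=Q^{-c},
\]
where $c$ is a sufficiently large absolute integer constant. All these numbers have polynomial bit length. Throughout this section, $O(\cdot)$ hides factors bounded by a fixed polynomial in $Q$ that does not depend on $c$. Thus any $O(p)$ quantity in the proof can be made smaller than $1/Q$.

The instance contains the following boxes.
\begin{enumerate}
\item Two \emph{floor boxes}, each with cost $0$ and prize $20$. We regard them as open from the start.
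\item Box $B$, with cost $1$ and prize $20$ or $40$ with equal probabilities.
\item Box $C$, with cost $4$ and prize $0$ or $40$ with equal probabilities.
\item $2N$ \emph{rare boxes}, of the following form.
\end{enumerate}

\begin{definition}[Rare Box]
A rare box $j$ has a mass $m_j\ge1$, parameters $\theta_j,\zeta_j\in[0,1]$ and $d_j\in\mathbb{Q}$, and a random \emph{mark} $\ell_j\ge0$. Its cost is
\[
p\,m_j(12+\theta_j-\zeta_j)+p^2d_j .
\]
Its prize is $40$ with probability $p\,m_j$ and $24$ with probability $p\,m_j\theta_j$. These two outcomes are called \emph{hits}. Otherwise the box reveals an independent draw of its mark: the prize is $20+p\ell_j$ if $\ell_j>0$, and $0$ if $\ell_j=0$.
\end{definition}

For each index $i$ of the game there are two rare boxes, \emph{clock $i$} and \emph{number box $i$}. With $z_i=2(N+1-i)\tau$ and $t_i=3(z_i-\tau)$, their parameters are
\[
\begin{array}{l|ccccc}
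 & m&\theta&\zeta&d&\ell\\ \hline
\text{clock } i & Q&0&z_i&0&L_i\\
\text{number box } i & w_i&t_i&0&a_i&0
\end{array}
\]
The mark $L_i$ is either $iA$ or $0$. In the second case we call the clock \emph{blank}. This has probability $\frac12$ if $i$ is universal and $\gamma$ if $i$ is existential. Let $L=\max_iL_i$. The cost adjustments $a_i$, whose purpose will appear in Lemma~\ref{lm:score}, are defined by
\begin{gather}
b_{ij}=\tfrac Q4\,(t_i-3z_j-t_iz_j),\qquad
\beta_i=\sum_{j>i}b_{ij},\qquad
\lambda_i=\E\max\{iA,L_{i+1},\dots,L_N\},\notag\\
a_i=2w_i\left(\beta_i+\tfrac14\lambda_i-\nu_i+2T-w_i\right).\label{eq:adjust}
\end{gather}
All masses, marks, and adjustments are $O(1)$. Hence the probabilities above are valid, the costs are positive, and $p\ell_j<4$. Every box has at most three possible prizes.

A rare box has mean at most $20(1-\gamma)+O(p)\le20$, and $C$ has mean $20$. Because of the floor boxes, only $B$ is ever worth selecting closed. From now on we measure a prize $v$ by its \emph{excess} $(v-20)^+$, which lowers the optimal utility by exactly $40$. In these terms:
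\begin{itemize}
\item opening $B$ or $C$ yields $20$ or $0$ with equal probabilities;
\item $B$ is worth $10$ if selected closed;
\item opening a rare box yields $20$, $4$, or $p\ell_j$.
\end{itemize}

\subsection*{The Core}

Ignore the rare boxes for the moment. A \emph{core state} $s=(S;x,y)$ consists of the set $S\subseteq\{B,C\}$ of closed boxes and the two best excesses $x\ge y$ in hand, with $x,y\in\{0,4,20\}$. Let $F(s)$ be the optimal expected final excess minus future costs. Then
\begin{gather*}
F(\emptyset;x,y)=x+y,\qquad
F(C;x,y)=x+\max\{y,\,6+\tfrac y2\},\\
F(B;x,y)=x+\max\{y,\,10,\,9+\tfrac y2\},
\end{gather*}
where the last entry of each maximum corresponds to opening the box. If $x=y=20$, then $F=40$. The remaining states have both boxes closed, and their three actions have the following values.
\[
\begin{array}{ll|ccccc}
&\hfill(x,y)=&(0,0)&(4,0)&(20,0)&(4,4)&(20,4)\\ \hline
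\text{stop}&x+\max\{y,10\}&10&14&30&14&30\\
\text{open }B&-1+\frac12F(C;20,x)+\frac12F(C;x,y)&15&18&32&19&33\\
\text{open }C&-4+\frac12F(B;20,x)+\frac12F(B;x,y)&16&18.5&31&19&31.5
\end{array}
\]

Table~\ref{tab:core} lists the core states that we call \emph{regular}. In each of them the best action beats the other core actions by at least $\frac12$, and it either stops or leads to two regular states with equal probabilities.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llclllc}
 & State & $F$ & Best action & $g_j/m_j$ & $G_j/m_j$ & $\alpha$\\ \hline
$s_1$&$(BC;0,0)$&$16$&open $C$ $\to s_6,s_4$&$4+\zeta+\frac32\theta$&$4+\zeta+\frac32\theta$&$\frac12$\\
$s_2$&$(BC;4,0)$&$18.5$&open $C$ $\to s_7,s_5$&$\frac52+\zeta-\frac12\theta$&$\frac72+\frac14(3\zeta-\theta)$&$0$\\
$s_3$&$(BC;20,0)$&$32$&open $B$ $\to s_{11},s_8$&$-4+\zeta$&$2+\frac14(\zeta+3\theta)$&$\frac14$\\
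$s_4$&$(B;0,0)$&$10$&stop&$8+\zeta+3\theta$&$8+\zeta+3\theta$&$1$\\
$s_5$&$(B;4,0)$&$14$&stop&$5+\zeta$&$5+\zeta$&$0$\\
$s_6$&$(B;20,0)$&$30$&stop&$-2+\zeta$&$0$&$0$\\
$s_7$&$(B;20,4)$&$31$&open $B$ $\to s_{11},s_{10}$&$-3+\zeta-\theta$&$2+\frac12(\zeta-\theta)$&$0$\\
$s_8$&$(C;20,0)$&$26$&open $C$ $\to s_{11},s_9$&$2+\zeta+\theta$&$4+\frac12(\zeta+3\theta)$&$\frac12$\\
$s_9$&$(\emptyset;20,0)$&$20$&stop&$8+\zeta+3\theta$&$8+\zeta+3\theta$&$1$\\
$s_{10}$&$(\emptyset;20,4)$&$24$&stop&$4+\zeta-\theta$&$4+\zeta-\theta$&$0$\\
$s_{11}$&$(\text{any};20,20)$&$40$&stop&$-12+\zeta-\theta$&$0$&$0$
\end{tabular}
\caption{The regular core states. Here $\zeta=\zeta_j$ and $\theta=\theta_j$ lie in $[0,1]$.}
\label{tab:core}
\end{table}

The last three columns describe the effect of the rare boxes. Write $s+v$ for the core state obtained from $s$ by finding excess $v$. The first-order gain from opening rare box $j$ in state $s$ is
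\[
g_j(s)=m_j\Big(F(s+20)-F(s)+\theta_j\big(F(s+4)-F(s)\big)-(12+\theta_j-\zeta_j)\Big).
\]
The gain from opening it at the best moment, or never, is
\[
G_j(s)=\begin{cases}
\max\{g_j(s),\,0\}&\text{if the best action at $s$ is to stop,}\\
\max\{g_j(s),\,\E\, G_j(s')\}&\text{if it leads to the random state $s'$.}
\end{cases}
\]
Finally, $\alpha(s)$ is the probability that the best actions, starting from $s$, end with a position of excess $0$. That position can be filled by the box with the best mark. The column for $g_j$ follows by substituting the values of $F$, and the columns for $G_j$ and $\alpha$ can then be checked from the bottom row upward.

\subsection*{Expanding the Optimal Utility}

A history $h$ in the full instance determines a core state $s$, in which marks count as excess $0$. It also determines the set $R$ of closed rare boxes and the largest mark $u$ revealed so far, initially $0$. Let $V(h)$ be the optimal expected final excess minus future costs. The searcher can ignore the rare boxes, while the marks in hand and the boxes in $R$ have total expected excess $O(p)$. Hence
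\begin{equation}\label{eq:zeroth}
V(h)=F(s)+O(p)
\end{equation}
for every history. When $s$ is regular, define
\[
\Lambda(R,u)=\E\max\big(\{u\}\cup\{\ell_j:j\in R\}\big),\qquad
\Psi(h)=\Psi(s,R,u)=\sum_{j\in R}G_j(s)+\alpha(s)\Lambda(R,u).
\]
Define the \emph{slack} of opening rare box $j$ to be $G_j(s)-g_j(s)$. Define the slack of the best core action to be
\[
\sum_{j\in R}\big(G_j(s)-\E\,G_j(s')\big)
\qquad\text{or}\qquad
\sum_{j\in R}G_j(s)+\alpha(s)\big(\Lambda(R,u)-u\big),
\]
according as it opens a box or stops. All slacks are nonnegative. The \emph{value} of an action is the utility of taking it and continuing optimally.

\begin{lemma}\label{lm:first}
Suppose $h$ has a regular core state $s$. Then $V(h)=F(s)+p\Psi(h)+O(p^2)$. An action of slack $\sigma$ has value $F(s)+p(\Psi(h)-\sigma)+O(p^2)$, and a core action other than the best one is not optimal.
\end{lemma}
\begin{proof}
We use induction on the number of closed boxes. Each step adds $O(p^2)$ to the error, and there are at most $2N+2$ steps.

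By~\eqref{eq:zeroth}, a core action other than the best one has value at most $F(s)-\frac12+O(p)$, so it is not optimal. If the best core action opens a box, its claimed value follows from the induction hypothesis and the identity $\alpha(s)=\E\,\alpha(s')$. If it stops, its value is exactly $F(s)+p\,\alpha(s)u$, as claimed.

Now consider opening $j\in R$. Let $R'=R\setminus\{j\}$ and $u'=\max\{u,\ell_j\}$. Apply~\eqref{eq:zeroth} after a hit, which has probability $O(p)$, and the induction hypothesis otherwise. The value of the action is
\[
F(s)+p\big(g_j(s)+\E\,\Psi(s,R',u')\big)+O(p^2).
\]
Since $\E\,\Lambda(R',u')=\Lambda(R,u)$, we have
\begin{equation}\label{eq:step}
\E\,\Psi(s,R',u')=\Psi(h)-G_j(s),
\end{equation}
which gives the claimed value.

It remains to find an action of slack zero. If some $j\in R$ has $G_j(s)=g_j(s)$, open it. Otherwise, in the slack of the best core action, every term indexed by $j\in R$ vanishes. The term involving $\alpha$ can be nonzero only at $s_4$ and $s_9$. At those states $G_j=g_j$ for every rare box, so $R$ must be empty and $\Lambda(R,u)=u$.
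\end{proof}

The lemma restricts what an optimal policy can do before its first hit. In state $s_1$, every rare box has slack zero. Opening $C$ has slack $\frac12\sum_{j\in R}m_j\zeta_j$, which is zero if all clocks are open and at least $Q\tau\ge1$ otherwise. If $C$ yields $20$, the state is $s_6$, where stopping has slack zero and every rare box has slack at least $1$. If $C$ yields $0$, the state is $s_4$, where every rare box has slack zero and stopping has slack at least $8$ unless $R$ is empty. An action of slack at least $1$ loses at least $p-O(p^2)$, so it is not optimal. The freedom that remains is captured by the following definition.

\begin{definition}[Schedule]
A \emph{schedule} opens rare boxes one at a time, adaptively, in a process in which no hits occur and every box reveals its mark. At some point after all clocks are open, it declares the remaining number boxes \emph{late} and opens them in some order. Boxes opened before this point are \emph{early}.

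Suppose it opens $i\in R$ when the largest mark is $u$, and let $R'=R\setminus\{i\}$. If $i$ is early, the schedule scores
\begin{equation}\label{eq:early}
\begin{split}
-d_i&-m_i\sum_{j\in R'}m_j\Big[2+\tfrac34(\zeta_j+\theta_j)+\theta_i\big(\tfrac12+\tfrac14\zeta_j+\tfrac74\theta_j\big)\Big]\\
&+m_i\Big[\tfrac14\Lambda(R',u)-\tfrac12(1+\theta_i)\Lambda(R,u)\Big].
\end{split}
\end{equation}
If $i$ is late, it scores
\begin{equation}\label{eq:late}
-\tfrac12d_i-m_i\sum_{j\in R'}m_j\Big[4+\tfrac32(\theta_i+\theta_j+\theta_i\theta_j)\Big]-\tfrac12m_i(1+\theta_i)L .
\end{equation}
Let $D$ be the largest expected total score of a schedule.
\end{definition}

Until its first hit, an optimal policy follows a schedule. It opens the early boxes, then opens $C$, and opens the late boxes if $C$ yields $0$. Let $h_0$ be the initial history.

\begin{lemma}\label{lm:second}
We have $V(h_0)=16+p\Psi(h_0)+p^2D+O(p^3)$. Moreover, the schedule followed by any optimal policy has expected score at least $D-O(p)$.
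\end{lemma}
\begin{proof}
Consider the histories without hits that are reached by actions of slack zero. For such a history, define $\delta(h)$ by
\[
V(h)=F(s)+p\Psi(h)+p^2\delta(h).
\]
Lemma~\ref{lm:first} gives $\delta(h)=O(1)$. We compute the value of each action of slack zero. Stopping has value exactly $F(s)+p\Psi(h)$. Opening $C$ has value exactly $F(s)+p\Psi(h)+p^2\,\E\,\delta(h')$, where $h'$ is the next history.

Opening a rare box $i$ has slack zero only when $s\in\{s_1,s_4\}$. The states $s+20$ and $s+4$ are then regular: they are $s_3,s_2$ in the first case and $s_6,s_5$ in the second. So Lemma~\ref{lm:first} applies after a hit. Let $h'$ be the next history conditional on no hit, and put $\bar\Psi=\E\,\Psi(h')$. The value of the action is
\begin{align*}
&-p\,m_i(12+\theta_i-\zeta_i)-p^2d_i
+\big(1-p\,m_i(1+\theta_i)\big)\big(F(s)+p\bar\Psi+p^2\,\E\,\delta(h')\big)\\
&\qquad+p\,m_i\big(F(s+20)+p\Psi(s+20,R',u)\big)\\
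&\qquad+p\,m_i\theta_i\big(F(s+4)+p\Psi(s+4,R',u)\big)+O(p^3).
\end{align*}
The coefficient of $p$ is $g_i(s)+\bar\Psi$, which equals $\Psi(h)$ by~\eqref{eq:step}. The value is therefore $F(s)+p\Psi(h)+p^2\big(r+\E\,\delta(h')\big)+O(p^3)$, where
\[
r=-d_i+m_i\big(\Psi(s+20,R',u)-\bar\Psi\big)+m_i\theta_i\big(\Psi(s+4,R',u)-\bar\Psi\big).
\]
For $s=s_1$, substituting rows $s_1,s_2,s_3$ of Table~\ref{tab:core} shows that $r$ equals~\eqref{eq:early}. For $s=s_4$, only number boxes remain, so $\zeta_j=0$ on $R$ and $\Lambda(R,u)=L$. Rows $s_4,s_5,s_6$ then show that $r$ is twice~\eqref{eq:late}.

Set $r=0$ for opening $C$, and $r=\delta(h')=0$ for stopping. Every optimal action has slack zero, so $\delta(h)$ is the maximum of $r+\E\,\delta(h')$ over actions of slack zero, up to $O(p)$. Every optimal action attains this maximum up to $O(p)$. The late boxes are reached with probability $\frac12$, independently of the marks. Unrolling the recursion over at most $2N+2$ steps proves both claims.
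\end{proof}

\subsection*{From Schedules to the Game}

In a run of a schedule, let $x_i=1$ if number box $i$ is late and $x_i=0$ if it is early. Put $Z=\sum_ix_iw_i$. If number box $i$ is early, let $J_i$ be the set of clocks opened after it. Define
\[
P=\sum_{i:\,x_i=0}w_i\Big(\beta_i-\sum_{j\in J_i}b_{ij}\Big),\qquad
Y=-(Z-T)^2+\sum_ix_iw_i\Big(\frac{\lambda_i-L}{4}-\nu_i\Big).
\]
Let $K$ be the part of the score that involves clocks only. It consists of a term $-Q^2(2+\frac34z_j)$ for each pair of clocks, where $j$ is the one opened second, together with the second line of~\eqref{eq:early} for each clock.

\begin{lemma}\label{lm:score}
There is a number $D_1$, computable in polynomial time, such that the expected score of every schedule is within $\eta$ of $D_1+\E[K-P+Y]$.
\end{lemma}
\begin{proof}
Each pair of rare boxes appears exactly once in the sums in~\eqref{eq:early} and~\eqref{eq:late}. We divide the terms outside $K$ into three groups. In this proof, a \emph{constant} is an explicit quantity that does not depend on the schedule.

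\emph{Two number boxes.} The pair $\{i,j\}$ contributes $-4w_iw_j$ if both are late and $-2w_iw_j$ otherwise, up to an error of $\frac92w_iw_j\max_l t_l\le27N\tau w_iw_j$. These errors total at most $14N\tau W^2<\eta$. Apart from a constant, the main terms sum to
\[
-2\sum_{i<j}x_ix_jw_iw_j=-Z^2+\sum_ix_iw_i^2 .
\]

\emph{Number box $i$ and clock $j$.} If the clock is opened first, as is always the case when the number box is late, the pair contributes $-Qw_i(2+\frac34t_i)$. Otherwise it contributes
\[
-Qw_i\big(2+\tfrac34z_j+\tfrac12t_i+\tfrac14t_iz_j\big)=-Qw_i\big(2+\tfrac34t_i\big)+w_ib_{ij}.
\]
Apart from a constant, these terms sum to $-P-\sum_ix_iw_i\beta_i$.

\emph{Number box $i$ alone.} If it is early, then both $\Lambda(R',u)$ and $\Lambda(R,u)$ equal the conditional expectation of $L$ at the time it is opened. Replacing them by $L$ does not change the expected score. After this replacement the contribution, whether the box is early or late, is
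\[
-a_i-w_i\big(\tfrac14+\tfrac12t_i\big)L+x_i\big(\tfrac12a_i-\tfrac14w_iL\big).
\]
The first two terms have constant expectation.

Adding the three groups and substituting~\eqref{eq:adjust} leaves
\[
-P-Z^2+2TZ+\sum_ix_iw_i\Big(\frac{\lambda_i-L}4-\nu_i\Big)=T^2-P+Y .
\]
Let $D_1$ be the sum of $T^2$ and the constants set aside above.
\end{proof}

Call a schedule \emph{punctual} if it always opens the clocks in the order $1,\dots,N$, and every early number box $i$ has $J_i=\{i+1,\dots,N\}$. A punctual schedule decides $x_i$ knowing only $L_1,\dots,L_i$.

\begin{lemma}\label{lm:punctual}
Every schedule with expected score at least $D-1$ is punctual.
\end{lemma}
\begin{proof}
We have $t_i-3z_j=3\tau\big(2(j-i)-1\big)$ and $0\le t_iz_j\le12N^2\tau^2\le\tau$. Hence $b_{ij}\ge Q\tau/2$ for $j>i$, and $b_{ij}\le-Q\tau/2$ for $j\le i$. It follows that $P\ge0$ always, and that $P\ge Q\tau/2$ if some early number box has the wrong set $J_i$. Also $|Y|\le3NW^2A$, the terms of $K$ involving $\Lambda$ have total absolute value at most $QN^2A$, and every outcome of the marks has probability at least $\gamma^N$.

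Compare a schedule that is not punctual with any punctual schedule, for which $P=0$. Recall that $\gamma^NQ\tau=20N^2W^2A$.

Suppose first that it sometimes opens two clocks out of order. The numbers $z_j$ decrease in steps of $2\tau$. So the correct order maximizes every pair term of $K$, and an inverted pair loses at least $Q^2\tau$. By Lemma~\ref{lm:score}, the schedule is worse by at least
\[
\gamma^NQ^2\tau-2QN^2A-6NW^2A-2\eta>1 .
\]
Otherwise its clocks are always in order, so the two schedules have the same $K$. It is then worse by at least $\gamma^NQ\tau/2-6NW^2A-2\eta>1$.
\end{proof}

Say that a punctual schedule \emph{wins} if the following holds whenever no existential clock is blank: $Z=T$, and for each universal $i$, we have $x_i=1$ exactly when clock $i$ is blank. Such a schedule gives a winning strategy in the game. The player simulates it, making clock $i$ blank exactly when $i$ is universal and the opponent chooses $x_i=1$.

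\begin{lemma}\label{lm:gap}
There is a number $D_0$, computable in polynomial time, with the following properties.
\begin{enumerate}
\item If the game is winnable, then $D\ge D_0-2\eta$.
\item A punctual schedule that does not win has expected score at most $D_0-7\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define
\[
e_i=\tfrac14\big(\lambda_i-\E[L\mid L_1,\dots,L_i]\big)-\nu_i .
\]
If clock $i$ is not blank, the conditional expectation is $\lambda_i$, so $e_i=-\nu_i$. If it is blank, the largest mark so far is at most $(i-1)A$, and all later clocks are blank with probability at least $\gamma^N$. The conditional expectation is then at most $\lambda_i-A\gamma^N=\lambda_i-8$, so $e_i\ge1$.

All punctual schedules have $P=0$ and the same value of $\E K$. Let
\[
D_0=D_1+\E K+\sum_iw_i\,\E[e_i^+].
\]
Each expectation needed here is determined by distributions of maxima of marks, which take at most $N+1$ values. So $D_0$ is computable in polynomial time. In a punctual schedule $x_i$ is a function of $L_1,\dots,L_i$, so $\E Y=\E[-(Z-T)^2+\sum_ix_iw_ie_i]$. Its expected score is therefore within $\eta$ of $D_0-\E\Delta$, where
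\[
\Delta=(Z-T)^2+\sum_iw_i\,(e_i^+-x_ie_i).
\]
Every term of $\Delta$ is nonnegative.

Suppose the game is winnable. Set $x_i=1$ if clock $i$ is blank, and $x_i=0$ if clock $i$ is universal and not blank. At the remaining indices follow the winning strategy, or play arbitrarily once an existential clock has been blank. The sum over $i$ in $\Delta$ then vanishes, and $Z=T$ unless some existential clock is blank. Thus $\E\Delta\le N\gamma W^2=\eta$.

Now take a punctual schedule that does not win. On some outcome with no blank existential clock, either $Z\ne T$ or some universal $x_i$ has the wrong value. In both cases $\Delta\ge1$, since $|e_i|\ge1$ for universal $i$. This outcome has probability at least $(1-N\gamma)2^{-N}\ge8\eta$, so $\E\Delta\ge8\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership is Lemma~\ref{lm:membership}. For hardness, choose $c$ so that the errors in Lemma~\ref{lm:second} are less than $p^2\eta$ and $\eta$, respectively. By Lemmas~\ref{lm:punctual} and~\ref{lm:gap}, we have $D\ge D_0-2\eta$ if the game is winnable and $D\le D_0-7\eta$ if it is not. Since $\OPT=40+V(h_0)$, the game is winnable if and only if
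\[
\OPT\ \ge\ 56+p\Psi(h_0)+p^2(D_0-4\eta).
\]
The instance and this threshold are computable in polynomial time, so Lemma~\ref{lm:game} gives hardness for $k=2$.

For larger $k$, add $k-2$ boxes with cost $0$ and prize $40$. No prize exceeds $40$, so these boxes may always be selected, and $\OPT$ rises by exactly $40(k-2)$. Only $B$ ever needs to be selected unopened, so permitting just one such selection does not change $\OPT$.
\end{proof}

The proof also restricts the optimal policies themselves.

\begin{corollary}\label{cor:policies}
Fix $k\ge2$.
\begin{enumerate}
\item Given an instance and a history, finding an optimal next action is PSPACE-hard.
\item If every instance has an optimal policy computed by a Boolean circuit of size polynomial in the length of the instance, then $\mathrm{PSPACE}=\Sigma_2^p$.
\end{enumerate}
\end{corollary}
\begin{proof}
If the game is winnable, the schedule of any optimal policy has expected score at least $D-\eta\ge D_0-3\eta$. By Lemmas~\ref{lm:punctual} and~\ref{lm:gap}, it is punctual and it wins.

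For the first claim, let $\varphi$ be a quantified Boolean sentence. The sentence $\exists z\,[(z\wedge\varphi)\vee(\neg z\wedge\neg\varphi)]$ is true, and the only winning choice of $z$ is the truth value of $\varphi$. Put it in prenex 3-CNF form with $z$ first, and apply the reduction in Appendix~\ref{sec:omitted}, under which $x_1$ is the value of $z$. After clock $1$ reveals a nonzero mark, an optimal policy opens number box $1$ next if and only if $\varphi$ is false.

For the second claim, a polynomial-size circuit for an optimal policy yields one for a winning strategy. A game would then be winnable if and only if there exists a polynomial-size strategy circuit that wins against all moves of the opponent. This is a $\Sigma_2^p$ condition.
\end{proof}

\section{Hardness of Approximation for Matroids}
\label{sec:matroid}

Under a matroid constraint, one inspection can inform decisions about boxes that compete for several different positions. Choosing which inspections to make is then a covering problem.

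\begin{theorem}\label{thm:matroid}
There is a constant $\eps>0$ such that it is NP-hard to approximate $\OPT$ within a factor of $1-\eps$ under a graphic matroid constraint. The same holds under a transversal matroid constraint. In both cases the instances use only three kinds of boxes, each with at most two possible prizes.
\end{theorem}

Let $H$ be a cubic graph with $n$ vertices and $m=3n/2$ edges, and let $\vc(H)$ be the size of its smallest vertex cover. Fix a small rational constant $q\in(0,\frac12]$. The instance has the following boxes, where the $\xi$'s are independent Bernoulli variables.
\begin{enumerate}
\item For each vertex $v$, a floor box with prize $1$ and cost $0$.
\item For each vertex $v$, a box $B_v$ with prize $1+\xi_v$ and cost $q^5$, where $\E\xi_v=q$.
\item For each edge $e$, a box $B_e$ with prize $2\xi_e$ and cost $q^3-q^5$, where $\E\xi_e=q^3$.
\end{enumerate}
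For the graphic matroid, add a root to $H$. The two boxes of vertex $v$ are parallel edges from the root to $v$, and $B_e$ is the edge $e$. For the transversal matroid, the vertices are the positions. The two boxes of $v$ can fill only position $v$, and $B_e$ can fill either endpoint of $e$. We use three properties shared by these matroids.
\begin{enumerate}
\item[(a)] The $n$ floor boxes form a basis.
\item[(b)] For each edge $e=uv$, the set $\{B_u,B_v,B_e\}$ is dependent.
\item[(c)] Start with all the boxes $B_v$. For each edge $e$ of a matching, replace the box of one endpoint by $B_e$. The result is a basis.
\end{enumerate}

\begin{lemma}\label{lm:cover}
For both matroids, $\big|\OPT-(1+q)n-q^5\big(m-\vc(H)\big)\big|\le5q^6m$.
\end{lemma}
\begin{proof}
Call an edge $e$ \emph{crowded} if $\xi_e=1$ and $\xi_{e'}=1$ for some adjacent edge $e'$. The expected number of crowded edges is at most $4q^6m$.

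For the lower bound, open $B_v$ for every $v$ in a smallest vertex cover. Then open $B_e$ for every edge that has an opened endpoint with $\xi_v=0$. Let $M\ge(1-q)m$ be the expected number of edge boxes opened. Select all the boxes $B_v$, except that each opened, uncrowded edge with $\xi_e=1$ replaces such an endpoint. This is feasible by~(c), and each replacement gains $1$. The expected utility is at least
\[
(1+q)n+(q^3M-4q^6m)-(q^3-q^5)M-q^5\vc(H)
\ \ge\ (1+q)n+q^5\big(m-\vc(H)\big)-5q^6m .
\]

For the upper bound, fix a policy and let $\mathbb{I}_e$ indicate that it opens $B_e$. Let $J$ consist of the boxes $B_v$ with $\xi_v=1$, open or closed, and the opened boxes $B_e$ with $\xi_e=1$. At most $n$ boxes are selected, by~(a), and a closed edge box has mean $2q^3\le1$. So the expected total prize is at most $n+\E\rank(J)$. Each opened, uncrowded edge $e=uv$ with $\xi_e=\xi_u=\xi_v=1$ gives a dependent triple in $J$, by~(b), and these triples are disjoint. Hence
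\[
\E\rank(J)\le qn+\sum_{e=uv}\E\big[\mathbb{I}_e\,\xi_e(1-\xi_u\xi_v)\big]+4q^6m .
\]
The variable $\xi_e$ is independent of $(\mathbb{I}_e,\xi_u,\xi_v)$. After subtracting the expected cost of $B_e$, the term for $e$ becomes
\[
q^3\,\E\big[\mathbb{I}_e\,(q^2-\xi_u\xi_v)\big].
\]
Condition on the history at the moment $B_e$ is opened. If $B_u$ and $B_v$ are both closed, then $q^2-\xi_u\xi_v$ has conditional mean zero. Otherwise it is at most $q^2$. Let $X$ be the set of vertices $v$ for which the policy ever opens $B_v$, and let $\mathrm{cov}(X)$ count the edges that meet $X$. The expected utility is at most
\[
(1+q)n+q^5\,\E\big[\mathrm{cov}(X)-|X|\big]+4q^6m .
\]
Adding one endpoint of each uncovered edge to $X$ gives a vertex cover. Therefore $\mathrm{cov}(X)-|X|\le m-\vc(H)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
There is a constant $\eps_0>0$ such that it is NP-hard to estimate $\vc(H)$ on cubic graphs with relative error $\eps_0$~\cite{ak}. Choose $q\le\eps_0/20$ and $\eps=q^6$. Since $\OPT\le2n$, a $(1-\eps)$-approximation of $\OPT$ has additive error at most $2q^6n$. By Lemma~\ref{lm:cover}, it determines $\vc(H)$ up to an additive error of $2qn+5qm\le10qn$. A cubic graph has $\vc(H)\ge m/3=n/2$, so this error is at most $\eps_0\vc(H)$.
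\end{proof}

Utilities in these instances are $O(n)$ in absolute value, so the expected utility of an efficient policy can be estimated by simulation. Consequently, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm can run a policy that is a $(1-\eps/2)$-approximation on every instance.

\appendix
\section{Omitted Proofs from the Preliminaries}
\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lm:membership}]
Evaluate the backward induction depth first. Its depth is at most $n$. Every value it computes is a sum of at most exponentially many terms, each a product of input probabilities, at most one from each box, with one prize or cost. Such a sum has polynomial bit length, so polynomial space suffices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:game}]
Deciding the truth of a quantified 3-CNF sentence is PSPACE-complete~\cite{sm}. Apply the usual reduction from 3-SAT to Subset Sum, with one decimal digit for each variable and each clause. Each literal gives an integer with a $1$ in the digit of its variable and in the digits of the clauses that contain it. Each clause gives two slack integers, each with a single $1$ in the digit of that clause. The target has a $1$ in every variable digit and a $3$ in every clause digit. No carries can occur.

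List the variables in the order of the quantifier prefix. For each variable, list its positive literal, labeled with the variable's quantifier, and then its negative literal, labeled existential. List the slack integers last, all existential. To match the variable digits, the player must include the negative literal exactly when the positive one was excluded. She can then match the clause digits if and only if the resulting assignment satisfies every clause. Hence the game is winnable exactly when the sentence is true.
\end{proof}

\end{document}
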